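\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{\mathcal M}
\newcommand{\li}{\operatorname{li}}
\newcommand{\ld}{\underline{\delta}}
\newcommand{\ud}{\overline{\delta}}

\begin{document}

\title{Primes in prime number races, counted by rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lichtman, Martin and Pomerance proved, under the Riemann hypothesis (RH) and the linear independence hypothesis (LI), that the primes $p$ with $\pi(p)>\li(p)$ have a relative logarithmic density, equal to the Rubinstein--Sarnak density of the real numbers $x$ with $\pi(x)>\li(x)$. Their passage from real numbers to primes rests on Selberg's theorem on primes in almost all short intervals and on the Brun--Titchmarsh inequality. We make this passage in a few lines, with no input beyond the prime number theorem, by comparing the $n$th prime with the point at which $\li(x)=n$. The same comparison handles the Mertens and Zhang races. We also give a short proof of their general criterion for slowly varying functions.
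\end{abstract}

\maketitle

\section{Introduction}

In every table of primes, the counting function $\pi(x)$ trails the logarithmic integral $\li(x)=\int_0^x dt/\log t$. Littlewood~\cite{Litt} showed in 1914 that it nevertheless takes the lead infinitely often, and eighty years later Rubinstein and Sarnak~\cite{RS} determined, conditionally, how much of the time it spends there. They assumed the Riemann hypothesis (RH) and the hypothesis (LI) that the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over the rationals. They found that the set
\[
\Pi:=\{x>1\colon \pi(x)>\li(x)\}
\]
then has a logarithmic density $\Delta:=\delta(\Pi)\approx2.6\times10^{-7}$.

One may also watch the race only at the primes. For a measurable set $\M\subset\R_{\ge1}$, the logarithmic density and its counterpart relative to the primes are
\[
\delta(\M):=\lim_{x\to\infty}\frac1{\log x}\int_{\M\cap[1,x]}\frac{dt}t,
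\qquad
\delta^*(\M):=\lim_{x\to\infty}\frac1{\log x}\sum_{\substack{p\le x\\ p\in\M}}\frac{\log p}p,
\]
when these limits exist. A bar below or above $\delta$ indicates the lower or upper limit, and we abbreviate $\delta(\{t\colon f(t)>a\})$ to $\delta\{f>a\}$. By partial summation, whenever $\delta^*(\M)$ exists it is also the limit of $(\log\log x)^{-1}\sum_{p\le x,\,p\in\M}1/p$.

The main theorem of Lichtman, Martin and Pomerance~\cite[Theorem 2.2]{LMP} is that $\delta^*(\Pi)=\Delta$ under RH and LI. (We follow the numbering of the arXiv version.) Their proof, the only earlier one known to us, cuts the line into intervals $(y,y+y^{1/3}]$. It combines Selberg's theorem~\cite{Selb} on primes in almost all short intervals with the Brun--Titchmarsh inequality to show that most of the pieces contain the expected number of primes, and it uses that inequality again to discard the other pieces.

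We show that nothing about short intervals is needed. Let $p_n$ be the $n$th prime, and define $q_n>1$ by $\li(q_n)=n$. Then $p_n\in\Pi$ means that $p_n<q_n$: the function $\pi$ reaches the value $n$ before $\li$ does. This can be decided by looking at the race near $q_n$ just as well as at $p_n$. But the points $q_n$, unlike the primes, are regularly spaced, so a sum over them is immediately comparable with an integral. This observation (Theorem~\ref{thm:key}) and the relation $p_n\sim n\log n$ replace the whole short-interval argument, and from~\cite{RS} we take only what is taken in~\cite{LMP}. The complete proof that $\delta^*(\Pi)=\Delta$ (Theorem~\ref{thm:main}) occupies Sections~\ref{sec:key} and~\ref{sec:proof}.

In Sections~\ref{sec:mertens} and~\ref{sec:zhang} we treat the two other races of~\cite{LMP} in the same way. In Section~\ref{sec:other}, which can be read independently, we prove in full the general criterion \cite[Theorem 2.1]{LMP} from which that paper derives its results. The criterion itself implies a statement about primes in short intervals, and for it alone we retain Selberg's theorem. One interchange of sum and integral then takes the place of the partition, the two lemmas concerning it, and the sieve bound.

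The ingredients of our comparison are old. Counting the indices at which one ordered list precedes another is Galton's rank order test, and the relation between this count and the time that the associated walk spends on one side of the axis is classical; see Hodges~\cite{Hodges} and Feller~\cite[Section III.1]{Feller}. The approximation of $p_n$ by $\li^{-1}(n)$ is studied by Arias de Reyna and Toulisse~\cite{AT}. We have not seen these ideas applied to the present problem. As in~\cite{LMP}, we dispose of near ties by the continuity of a limiting distribution.

\section{A key result}\label{sec:key}

Our key result is unconditional. It concerns a race between the primes and any regularly spaced sequence.

\begin{theorem}\label{thm:key}
Let $1<q_1<q_2<\cdots$ be real numbers such that
\begin{equation}\label{eq:spacing}
\log\frac{q_{n+1}}{q_n}\sim\frac1n\qquad(n\to\infty),
\end{equation}
and let $Q(t):=\#\{n\ge1\colon q_n\le t\}$. Let $\M$ be a set that contains $p_n$ whenever $p_n<q_n$ and omits $p_n$ whenever $p_n>q_n$. Then
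\[
\ld\{\pi>Q\}\le\ld^*(\M)\le\ud^*(\M)\le\ud\{\pi\ge Q\}.
\]
\end{theorem}

To apply it, we recall the theorem of Rubinstein and Sarnak in its precise form. Put
\[
E_\pi(x):=\frac{\log x}{\sqrt x}\big(\pi(x)-\li(x)\big).
\]
Under RH and LI, the density $\delta\{E_\pi>a\}$ exists for every real $a$ and is a continuous function of~$a$; see \cite[Section 3.1 and Remark 1.3]{RS}. Its value at $a=0$ is~$\Delta$.

\begin{theorem}[Lichtman, Martin and Pomerance]\label{thm:main}
Assume RH and LI. Then $\delta^*(\Pi)$ exists and equals~$\Delta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:key}]
Define $q_n>1$ by $\li(q_n)=n$, so that $p_n\in\Pi$ if and only if $p_n<q_n$. By Cauchy's mean value theorem, for some $\xi\in(q_n,q_{n+1})$ we have
\[
\log\frac{q_{n+1}}{q_n}=\frac{\log q_{n+1}-\log q_n}{\li(q_{n+1})-\li(q_n)}=\frac{\log\xi}{\xi}\sim\frac1{\li(\xi)}\sim\frac1n .
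\]
Thus Theorem~\ref{thm:key} applies, with $Q(t)=\lfloor\li(t)\rfloor$ for $t\ge2$. Fix $\eta>0$ and let $t$ be large. If $E_\pi(t)>0$, then $\pi(t)>Q(t)$. If $\pi(t)\ge Q(t)$, then $\pi(t)-\li(t)>-1$ and so $E_\pi(t)>-\eta$. Hence
\[
\Delta=\delta\{E_\pi>0\}\le\ld^*(\Pi)\le\ud^*(\Pi)\le\delta\{E_\pi>-\eta\},
\]
and the last quantity tends to $\Delta$ as $\eta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

Put $q_0=1$ and $I_n:=[q_n,q_{n+1})$, so that $Q(t)=n$ on $I_n$. For each $n\ge1$ we have two implications.
\begin{enumerate}
\item[(i)] If $\pi(t)>Q(t)$ for some $t\in I_{n-1}$, then $p_n\in\M$. Indeed $\pi(t)\ge n$, so $p_n\le t<q_n$.
\item[(ii)] If $p_n\in\M$, then $\pi(t)\ge Q(t)$ for all $t\in I_n$. Indeed $p_n\le q_n\le t$, so $\pi(t)\ge n$.
\end{enumerate}

Let $N=\pi(x)$. By~\eqref{eq:spacing} and the prime number theorem, each of the three weights
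\[
\int_{I_{n-1}}\frac{dt}t,\qquad\frac{\log p_n}{p_n},\qquad\int_{I_n}\frac{dt}t
\]
is $1/n+o(1/n)$. Their sums over those $n\le N$ with $p_n\in\M$ therefore agree to within $o(\log x)$. Bounding the first sum from below by~(i) and the third from above by~(ii), we obtain
\[
\int_{\substack{1\le t<q_N\\ \pi(t)>Q(t)}}\frac{dt}t-o(\log x)
\ \le\ \sum_{\substack{p\le x\\ p\in\M}}\frac{\log p}p
\ \le\ \int_{\substack{1\le t<q_{N+1}\\ \pi(t)\ge Q(t)}}\frac{dt}t+o(\log x).
\]
Summing~\eqref{eq:spacing} gives $\log q_N\sim\log q_{N+1}\sim\log N\sim\log x$. The theorem follows on dividing by $\log x$ and letting $x\to\infty$. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{The Mertens race}\label{sec:mertens}

Mertens's formula $\prod_{p<x}(1-1/p)^{-1}\sim e^\gamma\log x$ gives rise to a second race, with normalized error
\[
E_M(x):=\sqrt x\log x\,\bigg(\log\prod_{p<x}\Big(1-\frac1p\Big)^{-1}-\log\log x-\gamma\bigg).
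\]
Lamzouri~\cite[Section 4]{Lamz} showed under RH and LI that $E_M$ has the same limiting logarithmic distribution as $-E_\pi$. That is, $\delta\{E_M>a\}=1-\delta\{E_\pi>-a\}$ for all real~$a$. (His product is over $p\le x$, which makes no difference here.) The primes $p$ with $E_M(p)>0$ are called \textbf{Mertens primes}; they arose in the work of Lichtman and Pomerance~\cite{LP} on primitive sets. The following is \cite[Theorem 4.1]{LMP}.

\begin{theorem}\label{thm:mertens}
Assume RH and LI. Then $\delta^*\{E_M>0\}=1-\Delta$.
\end{theorem}

\begin{proof}
Define $q_n$ by $e^\gamma\log q_n=\prod_{k<n}(1-1/p_k)^{-1}$. The set $\M$ of Mertens primes consists of the $p_n$ with $p_n<q_n$, and by Mertens's formula
\[
\log\frac{q_{n+1}}{q_n}=\frac{\log q_n}{p_n-1}\sim\frac{\log p_n}{p_n}\sim\frac1n.
\]
Let $t$ be a large real number that is not prime, and put $n=\pi(t)$. Then
\[
E_M(t)=\sqrt t\,\log t\cdot\log\frac{\log q_{n+1}}{\log t}.
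\]
Since $\log u\le u-1$, the function $E=E_M$ satisfies
\begin{equation}\label{eq:two}
E(t)>0\iff t<q_{n+1},\qquad\text{and}\qquad E(t)\le\sqrt t\,\log\frac{q_{n+1}}t .
\end{equation}
The first relation says that $E(t)>0$ exactly when $\pi(t)\ge Q(t)$. If $\pi(t)=Q(t)$, then $t\ge q_n$, and the second gives $E(t)\ll\sqrt t/\pi(t)=o(1)$. So for fixed $\eta>0$ and large $t$, the inequality $E(t)>\eta$ forces $\pi(t)>Q(t)$. Theorem~\ref{thm:key} now yields
\[
\delta\{E>\eta\}\le\ld^*(\M)\le\ud^*(\M)\le\delta\{E>0\}=1-\Delta,
\]
and we let $\eta\to0$.
\end{proof}

\section{The Zhang race}\label{sec:zhang}

The third race of~\cite{LMP} comes from the relation $\sum_{p\ge x}1/(p\log p)\sim1/\log x$. Its normalized error is
\[
E_Z(x):=\sqrt x\log^2x\,\bigg(\frac1{\log x}-\sum_{p\ge x}\frac1{p\log p}\bigg),
\]
and the primes $p$ with $E_Z(p)\ge0$ are called \textbf{Zhang primes}. The next estimate is obtained in \cite[Section 5]{LMP} from explicit formulas. Partial summation suffices.

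\begin{lemma}\label{lem:compare}
Assume RH. Then $E_Z(x)=E_M(x)+O(1/\log x)$ for $x\ge3$.
\end{lemma}

\begin{proof}
Let $R(t):=\sum_{p\le t}\log p-t$. Under RH we have Cram\'er's bound $\int_X^{2X}(\psi(t)-t)^2\,dt\ll X^2$ for $X\ge2$; see \cite[Theorem 13.5]{MV}. As $R(t)=\psi(t)-t+O(\sqrt t)$, it follows that $\int_X^{2X}|R(t)|\,dt\ll X^{3/2}$. Now
\[
\frac{E_Z(x)}{\sqrt x\log^2x}=-\int_{[x,\infty)}\frac{dR(t)}{t\log^2t},
\qquad
\frac{E_M(x)}{\sqrt x\log x}=-\int_{[x,\infty)}\frac{dR(t)}{t\log t}+O\Big(\frac1x\Big),
\]
the latter by Mertens's formula and $-\log(1-1/p)=1/p+O(1/p^2)$. Therefore
\[
\frac{E_Z(x)-E_M(x)}{\sqrt x\log^2x}=\int_{[x,\infty)}w(t)\,dR(t)+O\Big(\frac1x\Big),
\qquad w(t):=\frac{\log(t/x)}{t\log^2t\,\log x}.
\]
Integration by parts produces no boundary terms, since $w(x)=0$ and $w(t)R(t)\to0$. As $w'(t)\ll(1+\log(t/x))/(t^2\log^3x)$ for $t\ge x$, the integral is
\[
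\ll\sum_{j\ge0}\frac{1+j}{(2^jx)^2\log^3x}\int_{2^jx}^{2^{j+1}x}|R(t)|\,dt\ll\frac1{\sqrt x\log^3x}.\qedhere
\]
\end{proof}

We can now recover the density theorem of \cite[Section 5]{LMP}.

\begin{theorem}\label{thm:zhang}
Assume RH and LI. Then $\delta^*\{E_Z\ge0\}=\delta\{E_Z\ge0\}=1-\Delta$.
\end{theorem}

\begin{proof}
Since $\delta\{E_M>a\}$ is continuous in $a$, Lemma~\ref{lem:compare} shows that $\delta\{E_Z>a\}$ and $\delta\{E_Z\ge a\}$ both exist and equal it. Define $q_n$ by $1/\log q_n=\sum_{k\ge n}1/(p_k\log p_k)$. Then $p_n$ is a Zhang prime if and only if $p_n\le q_n$. Also $\log q_n\sim\log p_n$, so
\[
\log\frac{q_{n+1}}{q_n}=\frac{\log q_n\,\log q_{n+1}}{p_n\log p_n}\sim\frac1n .
\]
If $t$ is not prime and $n=\pi(t)$, then
\[
E_Z(t)=\sqrt t\,\frac{\log t}{\log q_{n+1}}\log\frac{q_{n+1}}t .
\]
Hence~\eqref{eq:two} holds for $E=E_Z$, and the rest of the proof of Theorem~\ref{thm:mertens} applies unchanged, with $\M$ the set of Zhang primes.
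\end{proof}

\section{Other races}\label{sec:other}

We end with the general criterion \cite[Theorem 2.1]{LMP}, in which the function need have no connection with the primes.

\begin{theorem}[Lichtman, Martin and Pomerance]\label{thm:general}
Let $f\colon\R_{\ge1}\to\R$ have the following properties.
\begin{enumerate}
\item[(a)] Given $a>b$, every sufficiently large $x$ with $f(x)>a$ has $f>b$ throughout $[x,x+x^{1/3}]$; and the same holds with $-f$ in place of~$f$.
\item[(b)] The density $\delta\{f>a\}$ exists for every real $a$ and is continuous in~$a$.
\end{enumerate}
Then $\delta^*\{f>a\}$ exists and equals $\delta\{f>a\}$ for every real~$a$.
\end{theorem}

Like the authors of~\cite{LMP}, we quote Selberg's unconditional theorem~\cite{Selb}: there is a set $\mathcal S\subset\R_{\ge1}$ of natural density~$1$ such that
\begin{equation}\label{eq:selberg}
\pi(y+y^{1/3})-\pi(y)\sim\frac{y^{1/3}}{\log y}\qquad(y\to\infty,\ y\in\mathcal S).
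\end{equation}
We use it through two standard devices. We average over all $y$ instead of fixing a partition, and we prove only lower bounds, obtaining the upper bound from the complementary set. The exceptional intervals can then simply be ignored.

\begin{lemma}\label{lem:slide}
Let $\mathcal U,\mathcal V\subset\R_{\ge1}$ be measurable, and suppose that $(y,y+y^{1/3}]\subset\mathcal V$ for all large $y\in\mathcal U$. Then $\ld(\mathcal U)\le\ld^*(\mathcal V)$.
\end{lemma}

\begin{proof}
As $y\to\infty$ in $\mathcal U\cap\mathcal S$, relation~\eqref{eq:selberg} gives
\[
\frac{1+o(1)}y=y^{-4/3}\sum_{\substack{y<p\le y+y^{1/3}\\ p\in\mathcal V}}\log p .
\]
Integrate over $\mathcal U\cap\mathcal S\cap[1,x]$. A prime $p$ appears only if $p\le2x$, and only for $y$ in $(p-p^{1/3},p)$, an interval on which $y^{-4/3}$ has integral $1/p+O(p^{-5/3})$. Since the complement of $\mathcal S$ has logarithmic density~$0$, we get
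\[
\int_{\mathcal U\cap[1,x]}\frac{dy}y\le\sum_{\substack{p\le2x\\ p\in\mathcal V}}\frac{\log p}p+o(\log x).
\]
Now divide by $\log x\sim\log2x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\eta>0$. By~(a), the lemma applies to $\mathcal U=\{f>a+\eta\}$ and $\mathcal V=\{f>a\}$. By~(a) for $-f$, with the levels $-a+\eta/2$ and $-a$, it also applies to $\mathcal U=\{f\le a-\eta\}$ and $\mathcal V=\{f\le a\}$. Since $\sum_{p\le x}(\log p)/p\sim\log x$, we conclude that
\[
\delta\{f>a+\eta\}\le\ld^*\{f>a\}\le\ud^*\{f>a\}=1-\ld^*\{f\le a\}\le\delta\{f>a-\eta\}.
\]
By~(b), both ends tend to $\delta\{f>a\}$ as $\eta\to0$.
\end{proof}

Finally, we explain why short intervals enter Theorem~\ref{thm:general} although the three races do without them. Fix $\kappa\in(\frac13,1)$, write $u=x^{1-\kappa}$, and let $W_k$ and $W_k'$ be the sums of $(\log p)/p$ over the primes $x=p$ for which $u$ lies in $(k,k+\frac12)$ and in $(k+\frac12,k+1)$, respectively. For $k\le u<k+1$ put $f(x)=\pm\sin2\pi u$, choosing the sign so that $f>0$ on the half with the larger sum. Property~(a) holds because $f$ is Lipschitz in $u$, and $u$ changes by $o(1)$ on $[x,x+x^{1/3}]$. Property~(b) holds because the distribution of $\pm\sin2\pi u$ over a period is continuous and does not depend on the sign. Applying Theorem~\ref{thm:general} to $f$ and to $-f$ with $a=0$, and subtracting, we find that
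\[
\sum_{k\le K}|W_k-W_k'|=o(\log K).
\]
So the general criterion implies that, on logarithmic average, the primes are evenly shared between adjacent intervals of length $\asymp x^\kappa$. The proof of Theorem~\ref{thm:main} given here uses no information of this kind.

\end{document}
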